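\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\def\Z{{\mathbb Z}}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\FRC{{\sf FRC}}
\def\WRC{{\sf WRC}}
\def\pc{p_{\rm c}}
\def\pu{p_{\rm u}}
\def\pcw{\pc^{\rm wired}}
\def\pcf{\pc^{\rm free}}
\def\puw{\pu^{\rm wired}}
\def\puf{\pu^{\rm free}}
\def\bde{\partial_E}
\def\A{{\cal A}}
\def\U{{\cal U}}
\def\st{\,;\;}

\title{The four critical values of the random-cluster model\\
on nonamenable transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"aggstr\"om, Jonasson and Lyons proved that the random-cluster model on
a regular tessellation of the hyperbolic plane satisfies
$\puw(q)<\pcf(q)$ for large $q$. We show that this holds on an arbitrary
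nonamenable transitive graph if and only if Bernoulli percolation on the
graph has $\pu<1$. On such graphs we find both wired critical values, and
in the edge-transitive case all four, up to bounded factors in $p/(1-p)$.
On the product of $\Z^2$ with any nonamenable transitive graph, we prove
that $\pcw=\puw<\pcf=\puf$ for large $q$, so that no value of $p$ gives
infinitely many infinite clusters. Examples show that the first result
does not extend to quasi-transitive graphs.
\end{abstract}

\section{Introduction} \label{sect:intro}

On a nonamenable graph, the random-cluster model with cluster parameter
$q\ge1$ has four critical values. The free and wired measures start to
produce infinite clusters at $\pcf(q)$ and $\pcw(q)$, and produce just
one above $\puf(q)$ and $\puw(q)$. H\"aggstr\"om, Jonasson and Lyons
\cite[Theorem 4.11]{HJL} discovered that the wired measure may reach its
uniqueness phase while the free measure does not yet percolate: on planar
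regular nonamenable graphs with regular dual,
\begin{equation} \label{eq:sep}
\puw(q)<\pcf(q)
\end{equation}
for all large $q$. They obtained uniqueness from planar duality. For
general nonamenable regular graphs, the weaker inequality
$\pcw(q)<\pcf(q)$ for large $q$ is due to Jonasson \cite{J}; we know of no
later extension of (\ref{eq:sep}) to a general class of graphs. Some
restriction on $q$ is needed, since Hutchcroft \cite{Hut} showed that
$\pcf(2)=\pcw(2)$ on all transitive graphs. We prove the following.

\begin{itemize}
\item We {\bf characterize} the nonamenable transitive graphs on which
(\ref{eq:sep}) holds for large $q$: they are exactly those whose
uniqueness threshold $\pu$ for Bernoulli percolation is less than $1$
(Theorem \ref{thm:separated}). Neither planarity nor unimodularity is
assumed. In particular, (\ref{eq:sep}) holds for large $q$ on every
Cayley graph of every finitely presented nonamenable group with one end.
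We also find the {\bf order of magnitude} of the critical values (Theorem
\ref{thm:bounds}).
\item On $H\times\Z^2$, with $H$ nonamenable and transitive, we obtain
the {\bf complete ordering} $\pcw=\puw<\pcf=\puf$ for large $q$ (Theorem
\ref{thm:product}). Question 3.3 of \cite{HJL} asks whether $\pcf<\puf$
and $\pcw<\puw$ on all nonamenable quasi-transitive graphs with one end.
Thus both inequalities can fail. This contrasts with the case $q=1$,
where strict inequality was conjectured by Benjamini and Schramm
\cite{BS} and a proof has recently been announced \cite{OAI}.
\item {\bf Quasi-transitivity is not enough}. Question 4.15 of \cite{HJL}
asks whether, on a nonamenable quasi-transitive graph, the set of $q$
satisfying (\ref{eq:sep}) is an interval, and whether it is nonempty when
the graph has one end. We give planar counterexamples to both parts
(Theorems \ref{thm:empty} and \ref{thm:pattern}).
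\end{itemize}

Section \ref{sect:background} collects definitions and quoted results. In
Section \ref{sect:critical}, duality is replaced by a comparison with
Bernoulli percolation whose cost does not depend on $q$. This uses the
thinning idea of Liggett, Schonmann and Stacey \cite{LSS} and Ray and
Spinka \cite{RaS}, together with Peierls estimates in the manner of
\cite{JS,J,HJL}. Section \ref{sect:product} deals with products, and
Section \ref{sect:quasi} with the quasi-transitive examples.

The orders of magnitude are simple enough to state now. Let $G$ be
nonamenable, transitive and edge-transitive, with degree $d$, edge
isoperimetric constant $\iota$ and $\pu<1$. Put $h(p):=p/(1-p)$. Then
\[
h(\pcw)\asymp h(\puw)\asymp q^{2/(d+\iota)},\qquad
h(\pcf)\asymp h(\puf)\asymp q^{2/(d-\iota)},
\]
where $\asymp$ means that the ratio stays between two positive constants
for all $q\ge1$. The wired estimates do not require edge-transitivity. For
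regular tessellations, $\iota$ is computed in \cite{HJL}, and the upper
bound on $\puw$ and the lower bound on $\pcf$ can be read off from that
paper. We see that both are sharp up to constants. For instance, when
five pentagons meet at each vertex, the two exponents are
$(5-\sqrt5)/10$ and $(5+\sqrt5)/10$.

\section{Background} \label{sect:background}

General references for this section are Grimmett \cite{Gr}, Lyons
\cite{L} and \cite[Sections 2 and 3]{HJL}.

\subsection{Graphs and isoperimetric constants}

Infinite graphs $G=(V,E)$ are taken to be simple, connected and locally
finite. We call $G$ {\bf transitive} if its automorphism group has one
orbit on $V$, {\bf quasi-transitive} if it has finitely many, and
{\bf edge-transitive} if it has one orbit on $E$. For $K\subset V$, let
$E(K)$, $\bde K$ and $E^*(K)$ be the sets of edges with, respectively,
both, exactly one, and at least one of their endpoints in $K$. Let
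$G(K):=(K,E(K))$. A graph of bounded degree is {\bf nonamenable} if
\[
\iota=\iota(G):=\inf\bigl\{|\bde K|/|K|\st 0<|K|<\infty\bigr\}
\]
is positive. If $G$ is $d$-regular, then $\iota\le d-1$ and
\begin{equation} \label{eq:count}
2|E(K)|=d|K|-|\bde K|,\qquad 2|E^*(K)|=d|K|+|\bde K| .
\end{equation}
In this case we write, as in \cite{HJL},
\[
\beta:=\frac2{d-\iota},\qquad \delta:=\frac2{d+\iota}.
\]
A given vertex lies in at most $d^{2n}$ connected subgraphs with $n$
edges, since each is the trace of a walk of length $2n$ from that vertex.
By taking spanning trees, it lies in at most $d^{2n}$ connected sets of
$n$ vertices.

\subsection{Random-cluster measures}

We identify a configuration with its set $\xi$ of open edges. On a finite
(multi)graph with {\bf edge weights} $w_e>0$, the random-cluster measure
gives $\xi$ a probability proportional to
$q^{\|\xi\|}\prod_{e\in\xi}w_e$, where $\|\xi\|$ is the number of
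clusters, including isolated vertices. We always take $q\ge1$. The
measure with parameter $p$ is the one with $w_e\equiv h(p)$. For $q=1$ it
is Bernoulli percolation, denoted $\P_p$.

For infinite $G$, let finite sets $V_i$ increase to $V$, and let
$\partial V_i$ consist of the vertices of $V_i$ with a neighbor outside
$V_i$. Let $\FRC^i$ be the random-cluster measure on $G(V_i)$. Define
$\WRC^i$ in the same way, but without counting the clusters that meet
$\partial V_i$. Edges outside $E(V_i)$ are declared closed in the first
case and open in the second. The measures $\FRC^i$ increase
stochastically to the {\bf free} measure $\FRC$, and the measures
$\WRC^i$ decrease to the {\bf wired} measure $\WRC$, which dominates
$\FRC$. A subscript $[w]$ indicates that all edge weights equal $w$; the
dependence on $q$ is suppressed. We use these standard facts.

\begin{itemize}
\item[(F1)] Given the states of all other edges, $e$ is open with
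probability between $w_e/(q+w_e)$ and $w_e/(1+w_e)$. A measure whose
single-edge conditional probabilities are all at least $s$ dominates
$\P_s$; if they are all at most $s$, it is dominated by $\P_s$.
\item[(F2)] On a finite graph, a random-cluster measure $\psi$ satisfies
$\psi(\xi)\psi(\xi')\le\psi(\xi\cup\xi')\psi(\xi\cap\xi')$. All the
measures above are positively associated, and are stochastically
increasing in each edge weight.
\item[(F3)] For finite $F\subset E$, the restriction of $\FRC$ to $F$
dominates the random-cluster measure on the graph formed by $F$. For
finite $K\subset V$, the restriction of $\WRC$ to $E^*(K)$ is dominated by
the random-cluster measure on the graph with edge set $E^*(K)$ in which
all vertices outside $K$ are identified.
\item[(F4)] $\FRC_{[w]}$ and $\WRC_{[w]}$ are automorphism invariant and
have trivial tail $\sigma$-fields.
\end{itemize}

Let $\pcf(q)$ be the infimum of those $p$ for which the free measure has
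an infinite cluster with positive probability, hence a.s. Let $\puf(q)$
be the infimum of those $p$ such that it has a.s.\ exactly one infinite
cluster at every parameter in $[p,1]$. Define $\pcw(q)$ and $\puw(q)$
likewise, and put $\pu=\pu(G):=\puw(1)$. These definitions agree with
those of \cite{HJL}, which are made for unimodular quasi-transitive
graphs. On every quasi-transitive graph, $\pu$ is the usual uniqueness
threshold \cite{HPS}.

\subsection{A correlation inequality}

Given sets $R_1,\ldots,R_m$, let $R_{(j)}$ be the set of points that lie
in at least $j$ of them. The next result is due to Rinott and Saks
\cite{RiS} and Aharoni and Keich \cite{AK}. Its case $m=2$ is the four
functions theorem of Ahlswede and Daykin.

\begin{thm} \label{thm:2m}
Let $f_1,\ldots,f_m,g_1,\ldots,g_m$ be nonnegative functions on the
subsets of a finite set. If $\prod_jf_j(R_j)\le\prod_jg_j(R_{(j)})$ for
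all $R_1,\ldots,R_m$, then
$\prod_j\sum_Rf_j(R)\le\prod_j\sum_Rg_j(R)$.
\end{thm}

\section{The critical values on transitive graphs} \label{sect:critical}

Our main result will be a consequence of the following bounds.

\begin{thm} \label{thm:bounds}
Let $G$ be a nonamenable transitive graph of degree $d$. There is
$C=C(G)<\infty$ such that the following hold for all $q\ge1$.
\begin{itemize}
\item[(i)] $q^\delta/(24d^2)\le h(\pcw(q))\le Cq^\delta$.
\item[(ii)] If $\pu<1$, then $h(\puw(q))\le Cq^\delta$. If $\pu=1$, then
$\puw(q)=1$.
\item[(iii)] $h(\pcf(q))\ge q^\beta/d^2$.
\item[(iv)] If $\pu<1$ and $G$ is edge-transitive, then
$h(\puf(q))\le Cq^\beta$.
\end{itemize}
\end{thm}

Part (iii) is, up to the constant, Proposition 4.7 of \cite{HJL}.

The comparison in (F1) cannot give (ii): it shows that the measure
dominates a dense Bernoulli percolation only when $w$ is at least of
order $q$. Our first lemma needs only a bound on single-edge marginals,
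and changes $w$ by a factor that does not depend on $q$. Ray and Spinka
\cite{RaS} used thinning in a similar way for the plus state of the Ising
model.

\begin{lem} \label{lem:thin}
Let $G$ be any infinite graph and $s\in(0,1)$. Let $\mu$ stand for either
$\FRC$ or $\WRC$.
\begin{itemize}
\item[(i)] If each edge is open with $\mu_{[w]}$-probability at least
$1/2$, then $\mu_{[w']}$ dominates $\P_s$ for all $w'\ge(1+2h(s))w$.
\item[(ii)] If each edge is closed with $\mu_{[w]}$-probability at least
$1/2$, then $\P_s$ dominates $\mu_{[w']}$ for all $w'\le w/(1+2/h(s))$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), put $\lambda:=1+2h(s)$. It suffices to prove domination on each
finite $S\subset E$. Take $i$ with $S\subseteq E(V_i)$, let $\nu$ be the
restriction of $\mu^i_{[w]}$ to $S$, and put
$\theta_i:=\min_{e\in S}\nu(e\in\xi)$. The probability measure
$\nu_\lambda(\xi)\propto\lambda^{|\xi|}\nu(\xi)$ is the restriction to
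$S$ obtained when the weights on $S$ are raised to $\lambda w$. By (F2),
it is dominated by the restriction of $\mu^i_{[w']}$.

Sample $\xi$ from $\nu_\lambda$, and form $\eta\subseteq\xi$ by deleting
each edge independently with probability $1/\lambda$. For $A\subseteq S$,
the probability that $\eta=A$ is proportional to
\[
\sum_{\xi\supseteq A}\nu(\xi)\lambda^{|\xi|}
(1-1/\lambda)^{|A|}\lambda^{-(|\xi|-|A|)}
=(\lambda-1)^{|A|}\,\nu(A\subseteq\xi).
\]
Hence, for $e\in S\setminus A$, positive association gives
\[
\frac{\P(\eta=A\cup\{e\})}{\P(\eta=A)}
=(\lambda-1)\,\nu(e\in\xi\mid A\subseteq\xi)\ge2h(s)\theta_i .
\]
Thus $\eta$, and with it $\xi$, dominates $\P_{s_i}$ on $S$, where
$h(s_i)=2h(s)\theta_i$. Since $\lim_i\theta_i\ge1/2$, part (i) follows.

The set of closed edges is also positively associated, and tilting by
$\lambda$ for each closed edge amounts to dividing the weights by
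$\lambda$. So the same argument, with $1-s$ in place of $s$, gives (ii).
\end{proof}

To estimate the marginals, we bound the number of clusters that can be
gained by closing a given number of edges.

\begin{lem} \label{lem:cut}
If $G$ is infinite and transitive and $F\subset E$ is finite, then
$(V,E\setminus F)$ has at most $\delta|F|$ finite components.
\end{lem}

\begin{proof}
We first recall why $|\bde K|\ge d$ for all finite nonempty $K$; the
argument goes back to Mader \cite{M}. Among the finite nonempty sets
minimizing $|\bde K|$, let $A$ have the fewest vertices. If an image $A'$
of $A$ under an automorphism meets $A$, then
\[
|\bde(A\cap A')|+|\bde(A\cup A')|\le|\bde A|+|\bde A'|
\]
shows that $A\cap A'$ is a minimizer, so $A'=A$. By transitivity, all
vertices of $A$ therefore have the same number $j\in\{1,\ldots,d\}$ of
neighbors outside $A$. Hence $|\bde A|=j|A|\ge j(d-j+1)\ge d$.

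Now let $K_1,\ldots,K_m$ be the vertex sets of the finite components, and
let $K$ be their union. The sets $\bde K_1,\ldots,\bde K_m,\bde K$ are
contained in $F$, and no edge lies in more than two of them. Thus
$2|F|\ge dm+\iota|K|\ge(d+\iota)m$.
\end{proof}

Let $D(\xi)$ be the set of vertices in finite clusters of $\xi$. Let $\A$
be the event that all components of $G(D(\xi))$ are finite, and put
\[
\U:=\A\cap\{\mbox{there is exactly one infinite cluster}\}.
\]
The event $\A$ is increasing and implies that there is an infinite
cluster. Although uniqueness alone is not an increasing event,
{\bf the event $\U$ is increasing}. Indeed, if $\xi\in\U$ and
$\xi'\supseteq\xi$, then no infinite cluster of $\xi'$ is contained in
$D(\xi)$, so each one contains the infinite cluster of $\xi$.

\begin{lem} \label{lem:peierls}
Let $G$ be nonamenable and transitive, and put
$C_0:=\max\{10,(10d^22^d)^{1/\iota}\}$.
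\begin{itemize}
\item[(i)] If $w\ge C_0q^\delta$, then each edge is open with
$\WRC_{[w]}$-probability at least $1/2$.
\item[(ii)] If $h(s)\ge C_0$, then $\P_s(\A)=1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D_i$ be the set of vertices of $V_i$ that are not joined to
$\partial V_i$ by an open path. Let $K_i(x)$ be the vertex set of the
component of $x$ in $G(D_i)$, taken to be empty if $x\notin D_i$. We claim
that for $w\ge C_0q^\delta$ and $n\ge1$,
\begin{equation} \label{eq:peierls}
\WRC^i_{[w]}\bigl(|K_i(x)|=n\bigr)\le10^{-n}.
\end{equation}

Fix $K$ with $|K|=n$ and $F\subseteq E^*(K)$. Consider a configuration in
which $K_i(x)=K$ and $F$ is the set of closed edges of $E^*(K)$. As $K$
misses $\partial V_i$, we have $E^*(K)\subseteq E(V_i)$. Every neighbor of
$K$ outside $K$ is joined to $\partial V_i$, so $\bde K\subseteq F$ and
$|F|\ge\iota n$. The clusters inside $K$ are finite components of
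$(V,E\setminus F)$, so there are at most $\delta|F|$ of them. Opening $F$
affects no other cluster that misses $\partial V_i$. It therefore
multiplies the probability of the configuration by at least
\[
w^{|F|}q^{-\delta|F|}\ge C_0^{\iota n}\ge(10d^22^d)^n .
\]
For fixed $(K,F)$ this operation is injective, and there are at most
$d^{2n}2^{dn}$ pairs $(K,F)$. This proves (\ref{eq:peierls}).

In particular, each vertex lies in $D_i$ with probability at most $1/9$.
The probability that an edge of $E(V_i)$ is closed while both its
endpoints are joined to $\partial V_i$ is at most $1/(1+w)$, since opening
it multiplies the probability by $w$. So the edge is closed with
probability at most $2/9+1/11<1/2$, which gives (i).

For (ii), take $q=1$. Each finite subset of $D(\xi)$ lies in $D_i$ for
all large $i$. By (\ref{eq:peierls}) and Fatou's lemma, the probability
that $x$ lies in a component of $G(D(\xi))$ with at least $n$ vertices is
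at most $2\cdot10^{-n}$.
\end{proof}

The matching bounds use a simple observation. If $X$ is a random subset
of a set of size $m$, and $\P(X=A)\le Mu^{|A|}$ for all $A$, then by
Jensen's inequality
\begin{equation} \label{eq:jensen}
{\bf E}|X|\le\log_2{\bf E}\,2^{|X|}\le\log_2M+m\log_2(1+2u)
\le\log_2M+3um .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Fix $s<1$ with $h(s)\ge C_0$; if $\pu<1$, require also that $s>\pu$. Then
$\P_s(\A)=1$, and $\P_s(\U)=1$ if $\pu<1$. Put $C:=(1+2h(s))C_0$.

\smallskip\noindent{\it The upper bound in (i), and part (ii).}
By Lemmas \ref{lem:peierls}(i) and \ref{lem:thin}(i), $\WRC_{[w]}$
dominates $\P_s$ whenever $w\ge Cq^\delta$. This gives the upper bound in
(i). If $\pu<1$, it also gives
\begin{equation} \label{eq:U}
\WRC_{[w]}(\U)=1\qquad\mbox{for all }w\ge Cq^\delta ,
\end{equation}
and so the first half of (ii). For the second half, suppose that
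$\puw(q)<1$, and choose $p\in(\puw(q),1)$ with $h(p)\ge qh(s)$. By (F1),
the wired measure with parameter $p$ dominates $\P_s$. It thus gives
probability $1$ to $\A$, and hence to $\U$. It is dominated by $\P_{p'}$
for every $p'\ge p$, so $\P_{p'}(\U)=1$ and $\pu\le p<1$.

\smallskip\noindent{\it The lower bound in (i).}
Let $u:=1/(12d)$ and $w:=uq^\delta$. Take a finite nonempty $K\subset V$,
put $m:=|E^*(K)|$, and let $\psi$ be the random-cluster measure on
$E^*(K)$ with the vertices outside $K$ identified. By Lemma \ref{lem:cut},
a configuration $\xi\subseteq E^*(K)$ has at most $\delta(m-|\xi|)$
clusters contained in $K$. The empty configuration has $|K|$ of them.
Therefore
\[
\psi(\xi)\le\frac{\psi(\xi)}{\psi(\emptyset)}
\le w^{|\xi|}q^{\delta(m-|\xi|)-|K|}=q^{\delta m-|K|}u^{|\xi|}.
\]
Fix an edge $e$. Its orbit covers every vertex, so at least $|K|/2$ edges
of the orbit lie in $E^*(K)$. By (F3), (F4), (\ref{eq:jensen}) and
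$m\le d|K|$,
\[
\frac{|K|}2\,\WRC_{[w]}(e\in\xi)\le(\delta m-|K|)\log_2q+3ud|K| .
\]
Let $K$ vary so that $|\bde K|/|K|\to\iota$. Then $\delta m/|K|\to1$ by
(\ref{eq:count}), whence $\WRC_{[w]}(e\in\xi)\le6ud=1/2$. By Lemma
\ref{lem:thin}(ii), $\WRC_{[w/(2d)]}$ is dominated by $\P_{1/d}$, which
has no infinite cluster by counting self-avoiding paths.

\smallskip\noindent{\it Part (iii).}
We repeat the argument of \cite{HJL}. By (\ref{eq:count}), a connected
subgraph with $n$ edges has at least $\beta n$ vertices. Closing its
edges shows that it is the cluster of a given vertex $x$ with
$\FRC^i_{[w]}$-probability at most $w^nq^{1-\beta n}$. Hence the cluster
of $x$ has at least $N$ edges with probability at most
$q\sum_{n\ge N}(d^2w/q^\beta)^n$. This event depends on finitely many
edges, so the bound holds for $\FRC_{[w]}$ as well. It tends to $0$ as
$N\to\infty$ when $w<q^\beta/d^2$.

\smallskip\noindent{\it Part (iv).}
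For finite $F\subset E$, let $r(F)$ be the number of edges in a maximal
forest contained in $F$. Put $\beta_0:=\inf_{F\ne\emptyset}r(F)/|F|$.
Taking $F=E(K)$ and using (\ref{eq:count}), we see that
$\beta_0\le\beta$. Let $w:=6q^{\beta_0}$. In the random-cluster measure on
the graph formed by $F$, the probability of $\xi$ is proportional to
$w^{|\xi|}q^{-r(\xi)}$. This quantity is at most $6^{|\xi|}$, and for
$\xi=F$ it equals $6^{|F|}q^{\beta_0|F|-r(F)}$. So the set of closed edges
equals $A$ with probability at most $q^{r(F)-\beta_0|F|}6^{-|A|}$. By
(F3), (\ref{eq:jensen}) and edge-transitivity, every edge $e$ satisfies
\[
\FRC_{[w]}(e\notin\xi)\le\Bigl(\frac{r(F)}{|F|}-\beta_0\Bigr)\log_2q
+\frac12 .
\]
The infimum of the right-hand side over $F$ is $1/2$. Since $C_0\ge6$,
Lemma \ref{lem:thin}(i) shows that for all $w'\ge Cq^\beta$, the measure
$\FRC_{[w']}$ dominates $\P_s$ and so gives probability $1$ to $\U$.
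\end{proof}

We can now prove the main result.

\begin{thm} \label{thm:separated}
For a nonamenable transitive graph $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $\pu(G)<1$.
\item[(ii)] $\puw(q)<\pcf(q)$ for all sufficiently large $q$.
\item[(iii)] $\puw(q)<\pcf(q)$ for some $q\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Nonamenability means that $\beta>\delta$. If $\pu<1$, then parts (ii) and
(iii) of Theorem \ref{thm:bounds} give $\puw(q)<\pcf(q)$ as soon as
$q^{\beta-\delta}>Cd^2$. Clearly (ii) implies (iii). Finally, (iii)
implies $\puw(q)<1$, and then $\pu<1$ by Theorem \ref{thm:bounds}(ii).
\end{proof}

Among nonamenable transitive graphs, condition (i) is known for Cayley
graphs of finitely presented groups with one end \cite{BB}, for Cayley
graphs of Kazhdan groups \cite{LS}, and for Cartesian products of two
infinite transitive graphs \cite{HPS}. Benjamini and Schramm \cite{BS}
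asked whether it holds whenever $G$ has one end. We do not settle that
question. Theorem \ref{thm:separated} shows that, for each nonamenable
transitive graph, it is equivalent to the second part of
\cite[Question 4.15]{HJL}.

There is also a consequence for the $q$-state Potts model, whose critical
inverse temperature is $\frac12\log(1+h(\pcw(q)))$ in the normalization of
\cite{HJL}. By Theorem \ref{thm:bounds}(i), this equals
\[
\frac{\log q}{d+\iota}+O(1)
\]
on every nonamenable transitive graph.

\section{Products without a nonuniqueness phase} \label{sect:product}

In this section, $H$ is an infinite transitive graph of degree $\Delta$,
and $G$ is the Cartesian product $H\times\Z^2$. Thus $G$ is transitive
and has one end. Slicing a finite set along the copies of $H$ shows that
$\iota(G)\ge\iota(H)$.

\begin{thm} \label{thm:product}
If $H$ is nonamenable, then for all sufficiently large $q$, the critical
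values of $H\times\Z^2$ satisfy
\[
\pcw(q)=\puw(q)<\pcf(q)=\puf(q).
\]
Moreover, for such $q$ and every $p$, both the free and the wired measure
have a.s.\ at most one infinite cluster.
\end{thm}

For example, $H$ may be a regular tree of degree at least $3$. We shall
deduce the theorem from the following statement, in which the point is
that $p_0$ does not depend on $q$.

\begin{prop} \label{prop:atmostone}
There is $p_0=p_0(\Delta)<1$ such that for all real $q\ge2$ and all
$p\ge p_0$, both the free and the wired measure on $H\times\Z^2$ have
a.s.\ at most one infinite cluster.
\end{prop}

Fix $q\ge2$ and $p\in(0,1)$, and put $w:=h(p)$. Sample $\xi$ from
$\FRC_{[w]}$ or $\WRC_{[w]}$. Color its clusters independently, red with
probability $1/q$ and blue otherwise, except that in the wired case all
infinite clusters are red. Let $R$ be the set of red vertices, and let
$\Q$ be the law of $(\xi,R)$. It is automorphism invariant. Colorings of
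this kind, and the lattice condition that they satisfy, are familiar from
\cite{BGJ,Hag,KW}.

Define $\Q_i$ on $G(V_i)$ in the same way from $\FRC^i_{[w]}$ or
$\WRC^i_{[w]}$, where in the wired case all clusters meeting
$\partial V_i$ are red. Then $\Q_i\to\Q$ weakly. To see this, couple the
configurations $\xi_i$ so that they converge monotonically to $\xi$. In
the free case, two vertices are connected in $\xi$ if and only if they
are connected in $\xi_i$ for all large $i$. In the wired case, a finite
cluster of $\xi$ is eventually a cluster of $\xi_i$ missing
$\partial V_i$, while a vertex of $V_i$ in an infinite cluster of $\xi$ is
always joined to $\partial V_i$ in $\xi_i$.

The $\Q_i$-probability of a possible pair $(\xi,R)$, with
$\xi\subseteq E(V_i)$, is proportional to $w^{|\xi|}(q-1)^b$, where $b$ is
the number of blue clusters. Hence, given $R$, the edges of $E(R)$ are
open independently with probability $p$. The law $\rho_i$ of $R$ is
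\begin{equation} \label{eq:rho}
\rho_i(R)\propto(1+w)^{|E(R)|}\,Y(R).
\end{equation}
Here $Y(R):=Z(V_i\setminus R)$ in the free case,
$Y(R):=Z(V_i\setminus R){\bf 1}_{\{\partial V_i\subseteq R\}}$ in the
wired case, and
\[
Z(A):=\sum_{\xi\subseteq E(A)}w^{|\xi|}
(q-1)^{\mbox{\scriptsize number of components of }(A,\xi)} .
\]

Call the sets $\{u\}\times\Z^2$ {\bf fibers}, and the edges within them
{\bf fiber edges}. The next lemma plays the part of the chessboard
estimates used for the Potts model by Koteck\'y and Shlosman \cite{KS}.
It does not use reflection positivity, and $q$ need not be an integer.

\begin{lem} \label{lem:interface}
Let $A$ and $B$ be disjoint finite sets of vertices, joined by $n$ fiber
edges. Then
\[
\Q(A\subseteq R,\ B\cap R=\emptyset)\le(1-p)^{n/2}.
\]
\end{lem}

\begin{proof}
We begin in finite volume. Let $\psi$ be the random-cluster measure on
$G(V_i)$ with weight $w$ and cluster parameter $q-1\ge1$. Then $Z(A')$ is a
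constant multiple of $(q-1)^{|A'|}\psi(\xi\subseteq E(A'))$ for
$A'\subseteq V_i$. By (F2) and the case $m=2$ of Theorem \ref{thm:2m},
$Z(A')Z(A'')\le Z(A'\cup A'')Z(A'\cap A'')$. The same inequality follows
for $Y$. Any sequence $R_1,\ldots,R_m$ can be sorted into
$R_{(1)},\ldots,R_{(m)}$ by repeatedly replacing two sets by their union
and intersection. Thus
\begin{equation} \label{eq:Y}
\prod_jY(R_j)\le\prod_jY(R_{(j)}).
\end{equation}
Let $N(x,y)$ be the number of $j$ with $x\in R_j$ and $y\notin R_j$. If
exactly $k$ of the sets $R_j$ contain both $x$ and $y$, then exactly
$k+\min\{N(x,y),N(y,x)\}$ of the sets $R_{(j)}$ do. Hence
\begin{equation} \label{eq:gain}
\sum_j|E(R_{(j)})|-\sum_j|E(R_j)|
=\sum_{[x,y]\in E(V_i)}\min\{N(x,y),N(y,x)\}.
\end{equation}

Now let $(A_j,B_j)$, $1\le j\le m$, be pairs of disjoint finite sets, and
take $V_i$ to contain them all. Let
${\cal E}_j:=\{A_j\subseteq R,\ B_j\cap R=\emptyset\}$, and put
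\[
a(x,y):=|\{j\st x\in A_j,\ y\in B_j\}|,\qquad
M:=\sum_{[x,y]\in E}\min\{a(x,y),a(y,x)\}.
\]
If $R_j\in{\cal E}_j$ for all $j$, then $N\ge a$. Since $1/(1+w)=1-p$, it
follows from (\ref{eq:rho})--(\ref{eq:gain}) that in this case
\[
\prod_j\rho_i(R_j)\le(1-p)^M\prod_j\rho_i(R_{(j)}).
\]
Apply Theorem \ref{thm:2m} with $f_j:=\rho_i{\bf 1}_{{\cal E}_j}$ and
$g_j:=(1-p)^{M/m}\rho_i$, and let $i\to\infty$. We get
\begin{equation} \label{eq:multi}
\prod_j\Q({\cal E}_j)\le(1-p)^M .
\end{equation}

Choose an integer $r$ such that all points of $A\cup B$ have their
$\Z^2$-coordinate in $[-r,r]^2$, and an integer $\ell>r$. Let the pairs
$(A_j,B_j)$ be the images of $(A,B)$ under the $m=2(2\ell+1)^2$
automorphisms
\[
(u,z)\mapsto(u,t\pm z),\qquad t\in\Z^2\cap[-\ell,\ell]^2 .
\]
Each ${\cal E}_j$ then has the probability $\pi$ that we wish to bound.
Call two fiber edges parallel if they have the same fiber and the same
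direction. Let $[x,y]$ be a fiber edge whose endpoints have
$\Z^2$-coordinates in $[r-\ell,\ell-r]^2$. For each parallel edge
$[x',y']$ with $x'\in A$ and $y'\in B$, one of our maps takes $(x',y')$ to
$(x,y)$, and another takes it to $(y,x)$. So both $a(x,y)$ and $a(y,x)$
are at least the number of such edges $[x',y']$. Each parallel class
contains at least $(2\ell-2r)^2$ choices of $[x,y]$, whence
$M\ge n(2\ell-2r)^2$. By (\ref{eq:multi}),
\[
\pi^{2(2\ell+1)^2}\le(1-p)^{n(2\ell-2r)^2}.
\]
Letting $\ell\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atmostone}]
Put $\epsilon:=3\sqrt{1-p}$. Choose $p_0<1$ such that for $p\ge p_0$ we
have $\epsilon<1$ and
\[
\kappa:=\Delta\sum_{n\ge4}n^33^n\epsilon^{n/2}<1 .
\]
Let $p\in[p_0,1)$, the case $p=1$ being trivial. A {\bf defect} is a
closed fiber edge with at least one red endpoint. For every finite set
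$F$ of fiber edges,
\begin{equation} \label{eq:defects}
\Q(\mbox{all edges of $F$ are defects})\le\epsilon^{|F|}.
\end{equation}
Indeed, at most $3^{|F|}$ colorings of the endpoints give each edge of
$F$ a red endpoint. Suppose that in one of them, $n$ edges of $F$ have
endpoints of different colors. This coloring has probability at most
$(1-p)^{n/2}$ by Lemma \ref{lem:interface}. Given the coloring, the other
edges of $F$ are all closed with probability $(1-p)^{|F|-n}$, under each
$\Q_i$ and hence under $\Q$. This proves (\ref{eq:defects}).

A {\bf patch} is a component of the spanning subgraph formed by the open
fiber edges. The {\bf contour} of a finite patch $K$ is the set of fiber
edges joining $K$ to the infinite component of the rest of its fiber. It
is dual to a circuit that surrounds $K$ in that fiber. At most $n3^n$
circuits of length $n$ surround a given vertex, and each surrounds at
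most $n^2$ vertices. An edge belongs to the contours of at most two
patches, and the contour of a red patch consists of defects.

Suppose that $x$ lies in an infinite red cluster all of whose patches are
finite. Then for every $k$ there are distinct finite red patches
$K_1,\ldots,K_k$ such that $x\in K_1$ and each is joined to the next by a
non-fiber edge. Let their contours have lengths $n_1,\ldots,n_k$. The
union of the contours has at least $\sum_jn_j/2$ edges, all defects.
Given the $j$th contour, the next one must surround one of at most
$\Delta n_j^2$ vertices. So there are at most
$\prod_j\Delta n_j^33^{n_j}$ possible sequences of contours with these
lengths. By (\ref{eq:defects}), our supposition has probability at most
$\kappa^k$ for every $k$, and hence probability $0$. Given $\xi$, the
cluster of $x$ is red with probability at least $1/q$. We conclude that
a.s.\ {\em every infinite cluster contains an infinite patch}.

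It remains to show that all infinite patches lie in one cluster. The
probability $\theta$ that a vertex lies in an infinite patch does not
depend on the vertex, and we may assume that $\theta>0$. The restriction
of $\xi$ to a fiber is a translation-invariant percolation on $\Z^2$, and
has finite energy by (F1). By the theorem of Burton and Keane \cite{BK},
such a percolation has a.s.\ at most one infinite cluster. Thus each fiber
has at most one infinite patch. For neighbors $u,v$ in $H$, consider the
event that some open edge joins an infinite patch in $\{u\}\times\Z^2$ to
one in $\{v\}\times\Z^2$. By (F1) and positive association, its
probability is at least $\theta^2w/(q+w)>0$. It is invariant under the
translations of $\Z^2$, which act ergodically because the tail is
trivial. So it has probability $1$. Since $H$ is connected, the result
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
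By parts (i) and (iii) of Theorem \ref{thm:bounds}, we have
$p_0<\pcw(q)<\pcf(q)$ for all large $q$. For $p<p_0$ there is then no
infinite cluster under either measure, and for $p\ge p_0$ there is at most
one by Proposition \ref{prop:atmostone}. Hence each measure has exactly
one infinite cluster at every $p$ above its own value of $\pc$.
\end{proof}

\begin{quest}
Does the conclusion of Theorem \ref{thm:product} hold for $H\times\Z$?
\end{quest}

\section{Quasi-transitive graphs} \label{sect:quasi}

We now show that transitivity cannot be weakened to quasi-transitivity in
Theorem \ref{thm:separated}. Let $G_0$ be the Cayley graph of the surface
group
\[
\langle a_1,b_1,a_2,b_2\mid
a_1b_1a_1^{-1}b_1^{-1}a_2b_2a_2^{-1}b_2^{-1}\rangle ,
\]
drawn as the tessellation of the hyperbolic plane by octagons, eight at
each vertex. It is nonamenable, and $\pu(G_0)<1$ by \cite{BB}. Say that
edges labeled $a_j$ or $b_j$ have {\bf type} $j$.

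The edges of type 1 form a $4$-regular spanning subgraph $T$ of $G_0$.
The duals of the edges of type 2 form a $4$-regular spanning subgraph
$T^\dagger$ of the dual graph, which does not cross $T$. Both are forests.
Indeed, a cycle of $T^\dagger$ would enclose a finite component of $T$,
which is impossible since $a_1$ has infinite order. So the components of
$T^\dagger$ are infinite trees, and no cycle of $T$ can enclose one.

Let $N_1$ and $N_2$ be finite series-parallel graphs, each with two
terminals. Let $G(N_1,N_2)$ be obtained by replacing every edge of type
$j$, oriented by its label, with a copy of $N_j$. This graph is planar and
nonamenable and has one end. The surface group acts on it freely with
finitely many orbits, so it is quasi-transitive and unimodular. It has
$\pu<1$ by \cite[Corollary 3.6]{HJL}.

Given a configuration on $G(N_1,N_2)$, call an edge of $G_0$ open if its
endpoints are connected within the corresponding copy of $N_j$. This
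preserves the number of infinite clusters. By the series and parallel
laws \cite[Section 3.8]{Gr}, it takes the free and wired measures with
parameters $(p,q)$ to the free and wired measures on $G_0$ in which edges
of type $j$ have the {\bf effective weight} $w_j$ of $N_j$. The effective
weight of a single edge is $h(p)$, and
\begin{equation} \label{eq:laws}
\begin{array}{l}
1+w\mbox{ is multiplicative under parallel composition,}\\
1+q/w\mbox{ is multiplicative under series composition.}
\end{array}
\end{equation}
In particular, effective weights are continuous and increasing in $p$.

Apply Theorem \ref{thm:bounds} to $G_0$, and fix $q_0\ge1$ such that the
open interval $I(q):=(Cq^\delta,q^\beta/64)$ is nonempty for all
$q\ge q_0$.

\begin{lem} \label{lem:two}
Let $w_1$ and $w_2$ be the effective weights of $N_1$ and $N_2$ at
$(p,q)$, where $0<p<1$. The following hold on $G(N_1,N_2)$.
\begin{itemize}
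\item[(i)] If $q\ge q_0$ and $w_1,w_2\in I(q)$, then $\puw(q)<p<\pcf(q)$.
\item[(ii)] If $w_1>q$ and $w_2<1$, then $\pcf(q)<p<\puw(q)$.
\end{itemize}
\end{lem}

\begin{proof}
Both hypotheses persist under small changes of $p$, so it is enough to
prove the weak inequalities. We work on $G_0$. In case (i), compare with
the constant weights $\min(w_1,w_2)$ and $\max(w_1,w_2)$. By (\ref{eq:U})
and (F2), the wired measure gives probability $1$ to $\U$, at $p$ and at
all larger parameters. By Theorem \ref{thm:bounds}(iii), the free measure
at $p$ has no infinite cluster.

In case (ii), call an edge good if it has type 1 and is open, or has type
2 and is closed. By (F1), the set of good edges dominates $\P_{1/2}$
under both measures. Fix an edge $e=[x,y]$ of type 2. Consider the event
that $x$ and $y$ each lie on an infinite path of good edges of $T$, and
that the dual of $e$ lies on a doubly infinite path in $T^\dagger$
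crossing only good edges. This event is increasing in the set of good
edges. It has positive $\P_{1/2}$-probability, because the critical value
of the $4$-regular tree is $1/3$. When it occurs, the dual path separates
$x$ from $y$ and is crossed by no open edge. So both measures have at
least two infinite clusters with positive probability.
\end{proof}

\begin{thm} \label{thm:empty}
Let $N_1$ be a triangle, with two of its vertices as terminals, and let
$N_2$ be a path of seven edges. Then $G(N_1,N_2)$ satisfies
$\pcf(q)<\puw(q)$ for every $q\ge1$.
\end{thm}

\begin{proof}
Choose $p$ with $w:=h(p)=2q^{2/3}$. By (\ref{eq:laws}),
\[
1+w_1=(1+w)\Bigl(1+\frac{w^2}{q+2w}\Bigr),\qquad
\frac q{w_2}=\Bigl(1+\frac qw\Bigr)^7-1\ge\frac{35q^3}{w^3}=\frac{35q}8 .
\]
Thus $w_2<1$. If $w\ge q$, then $w_1>w\ge q$. Otherwise
$w_1>w^3/(3q)>q$. Now apply Lemma \ref{lem:two}(ii).
\end{proof}

The order of the two critical values can also change as often as we like.

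\begin{thm} \label{thm:pattern}
Let $q_0\le q_1<\cdots<q_n$ and $S\subseteq\{1,\ldots,n\}$. There is a
graph $G(N_1,N_2)$ on which $\puw(q_i)<\pcf(q_i)$ for $i\in S$, while
$\pcf(q_i)<\puw(q_i)$ for $i\notin S$. In particular, the set of $q$
satisfying (\ref{eq:sep}) need not be an interval.
\end{thm}

\begin{proof}
Choose $p_i$ so that a path of two edges has effective weight
$\sqrt{q_i}$ at $(p_i,q_i)$. Consider the graphs built from such paths by
series and parallel composition; they are all simple. To each, associate
the vector of its effective weights at $(p_1,q_1),\ldots,(p_n,q_n)$. Let
$W$ be the closure in $[0,\infty]^n$ of the set of these vectors. By Lemma
\ref{lem:two}, it suffices to prove that $W=[0,\infty]^n$.

The two operations in (\ref{eq:laws}) extend continuously to
$[0,\infty]$, so $W$ is closed under both. The involution
$(z_j)_j\mapsto(q_j/z_j)_j$ exchanges the operations and fixes
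$(\sqrt{q_j})_j$, so it preserves $W$. We show by induction on $i$ that a
vector of $W$ stays in $W$ when its $i$th coordinate is changed
arbitrarily.

Assuming this for smaller indices, we have
$(0,\ldots,0,\sqrt{q_i},\ldots,\sqrt{q_n})\in W$. Putting $L$ copies in
series gives a vector $z\in W$ with $z_j=0$ for $j<i$ and
\[
z_j=\frac{q_j}{(1+\sqrt{q_j})^L-1}\qquad(j\ge i).
\]
As $L\to\infty$, we have $z_i\to0$, and $z_j/z_i\to0$ for $j>i$. Given
$t\in(0,\infty)$, put $\lceil\log(1+t)/z_i\rceil$ copies of $z$ in
parallel and let $L\to\infty$. This shows that $W$ contains the vector
$\alpha_t$ with $t$ in place $i$ and $0$ elsewhere. As $W$ is closed, this
holds for all $t\in[0,\infty]$. By the involution, $W$ also contains the
vector $\alpha'_t$ with $t$ in place $i$ and $\infty$ elsewhere. Putting
any vector in parallel with $\alpha_\infty$, and the result in series
with $\alpha'_t$, changes its $i$th coordinate to $t$ and leaves the
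others unchanged. This completes the induction.
\end{proof}

These examples leave the transitive case of the interval question open.

\begin{quest}
If $G$ is nonamenable and transitive with $\pu(G)<1$, is the set of $q$
satisfying (\ref{eq:sep}) a half-line?
\end{quest}

\end{document}
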